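\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}(S^2)}
\newcommand{\KSI}{\mathcal{K}SI(S^3)}

\title{Knotoids and strongly invertible knots, by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barbensi, Buck, Harrington and Lackenby showed that double branched covers identify unoriented knotoids in $S^2$, taken up to rotation, with strongly invertible knots. Their proof passes through Turaev's classification of simple $\theta$-curves. We give a direct proof in which that classification is replaced by a difference quotient.
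\end{abstract}

\maketitle

\section{Introduction}

A knotoid, in the sense of Turaev \cite{Tu}, is a knot diagram with two loose ends, considered up to isotopy and Reidemeister moves that keep clear of the ends. A knotoid $k$ in $S^2$ can be drawn as an arc in $S^2\times\R$ running between two vertical lines. In the double cover branched along these lines the arc closes up to a knot, which the covering involution reverses. Adding a point at each end of $S^2\times\R$ gives a strongly invertible knot $\gamma_S(k)$ in $S^3$. We give a new proof of the following theorem of Barbensi, Buck, Harrington and Lackenby.

\begin{thm}[Theorem 1.1 in \cite{BBHL}]\label{thm:main}
The map $\gamma_S$ induces a bijection from the set of unoriented knotoids in $S^2$, up to rotation, onto the set of knots with a strong inversion, up to conjugacy.
\end{thm}

The main issue is injectivity. A conjugacy is a single diffeomorphism of $S^3$, whereas Reidemeister moves come from an isotopy, and this isotopy must avoid the two added points. The proof in \cite{BBHL} passes to the quotient $\theta$-curve of Sakuma \cite{Sa} and invokes Turaev's bijection between knotoids and simple $\theta$-curves \cite[Theorem 6.2]{Tu}. That bijection is proved by putting $\theta$-curves in a standard position and deforming a homeomorphism of $S^3$ that preserves an unknot. Lobb and Watson \cite[Proposition 2.4]{LW} treat the related passage from conjugacy to equivariant isotopy in $S^3$. They straighten the conjugacy along the axis, then near the axis, and then work in the quotient.

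Here we write the isotopy down. We place the two added points at $0$ and $\infty$ in $\R^3\cup\{\infty\}$. For a suitably normalised conjugacy $f$, the maps
\[
f_t(x)=\frac{f(tx)-f(0)}{t}
\]
keep the knot symmetric and away from both points, and they converge to a linear map as $t\to0$. We therefore need no $\theta$-curves, no standard position, and no information about the mapping class group of any $3$-manifold or pair. Their place is taken by the connectedness of $GL_2^+(\R)$.

Beyond elementary differential topology we use two classical theorems, both of which also underlie the original proof. One is Reidemeister's theorem. The other is Waldhausen's theorem on involutions of $S^3$, which enters only in the proof of surjectivity and cannot be avoided (Remark \ref{rmk:wald}).

The rescaling itself is a standard device, see \emph{e.g.}~\cite[\S6, Lemma 2]{Mi}. Shrinking a knot by a homothety is also classical \cite[Proposition 1.10]{BZ}, and Merz \cite[Section 2]{Me} uses an equivariant version to break a given isotopy into triangle moves. The description of knotoids by arcs between two lines is due to G\"ug\"umc\"u and Kauffman \cite[Theorem 2.1]{GK}, the term \emph{rail} comes from \cite{KL}, and the branched cover is that of \cite{BBHL}. We prove what we need about these constructions. Our contribution is the observation that, under radial projection, rescaling solves the injectivity problem (Proposition \ref{prop:rescale}).

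\subsection*{Structure of the paper}
Section \ref{sec:prelim} contains the definitions and fixes coordinates. In Section \ref{sec:dbc} we translate knotoids into isotopy classes of symmetric knots in $\R^3\setminus\{0\}$. Section \ref{sec:strong} contains the rescaling argument and the proof of Theorem \ref{thm:main}.

As in \cite{BBHL}, we work in the smooth category throughout. We write:
\begin{itemize}
\item $\KK$ for the set of oriented knotoids in $S^2$;
\item $\KK/_{\approx}$ for its quotient by reversion and rotation;
\item $\KSI$ for the set of conjugacy classes of strongly invertible knots.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

A \emph{knotoid diagram} is an immersion $d\colon[0,1]\to S^2$ whose only multiple points are finitely many transverse double points in its interior, together with a choice of overpass at each of them. It is oriented from its \emph{tail} $d(0)$ to its \emph{head} $d(1)$. A \emph{knotoid} is a class of diagrams under isotopies of $S^2$ and Reidemeister moves in discs that miss the endpoints.

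The \emph{reverse} $-k$ of a knotoid $k$ is obtained by changing the orientation. Its \emph{rotation} $k_{\mathrm{rot}}$ is obtained by reflecting a diagram in a great circle through the endpoints and switching every crossing.

\begin{defi}
A \emph{strongly invertible knot} is a pair $(K,\tau)$ consisting of a knot $K\subset S^3$ and an orientation-preserving involution $\tau$ of $S^3$ that maps $K$ to itself with its orientation reversed. Two pairs $(K,\tau)$ and $(K',\tau')$ are \emph{conjugate} if $f(K)=K'$ and $f\tau=\tau'f$ for some orientation-preserving diffeomorphism $f$ of $S^3$.
\end{defi}

\subsection{Involutions}
Write $S^3=\R^3\cup\{\infty\}$ and $X=\R^3\setminus\{0\}$. We regard $S^2$ as the Riemann sphere and identify $X$ with $S^2\times\R$ by the polar coordinates
\[
\zeta=\frac{x_1+ix_2}{|x|+x_3},\qquad h=\log|x|.
\]
The \emph{axis} $A\subset S^3$ is the $x_3$-axis together with $\infty$. It meets $X$ in two \emph{rails}, $\{\zeta=0\}$ and $\{\zeta=\infty\}$, which lie over the two \emph{poles} of $S^2$.

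We use three commuting, orientation-preserving involutions of $S^3$:
\[
\begin{aligned}
\tau_0(x)&=(-x_1,-x_2,x_3), &\qquad \tau_0(\zeta,h)&=(-\zeta,h),\\
R(x)&=(x_1,-x_2,-x_3), & R(\zeta,h)&=(1/\zeta,h),\\
J(x)&=(x_1,-x_2,x_3)/|x|^2, & J(\zeta,h)&=(\bar\zeta,-h).
\end{aligned}
\]
The fixed set of $\tau_0$ is $A$. The map $R$ fixes the origin and reverses $A$, while $J$ exchanges the origin with $\infty$. Put $G=\{\mathrm{id},R,J,RJ\}$.

\section{Double branched covers}\label{sec:dbc}

\begin{defi}
A \emph{rail arc} is an embedded arc in $X$ that has one endpoint on each rail, is not tangent to the rails there, and otherwise misses them. We orient it from $\{\zeta=0\}$ to $\{\zeta=\infty\}$. A \emph{centred knot} is a $\tau_0$-invariant knot in $X$ that meets each rail exactly once.
\end{defi}

An \emph{isotopy} of rail arcs, or of centred knots, always means a smooth family of curves of that same kind.

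\subsection{Knotoids as embedded arcs}
We use Reidemeister's theorem \cite{Re} in its usual form for tangles. See \cite[Section 1]{Ni1} for this setting and \cite{Qu} for the general position argument, which is local.

\begin{thm}[Reidemeister]\label{thm:reid}
Let $F$ be a compact annulus, and consider properly embedded arcs in $F\times\R$ that join the two boundary components and are transverse to them. Each such arc projects to a diagram in $F$ after a small isotopy fixed near its endpoints. If two arcs project to diagrams and are related by an isotopy fixed near their endpoints, then the diagrams are related by Reidemeister moves and isotopies supported in the interior of $F$.
\end{thm}

To apply it we cut out discs around the endpoints, as in \cite[Section 2.3]{Ni2}.

\begin{lemma}\label{lem:arcs}
Projection to $S^2$ gives a bijection between isotopy classes of rail arcs and $\KK$. Under it, $R$ corresponds to reversion and $J$ to rotation.
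\end{lemma}

\begin{proof}
Given a diagram $d$, choose a M\"obius transformation $m$ sending the tail to $\zeta=0$ and the head to $\zeta=\infty$. Choose also a function $h\colon[0,1]\to\R$ that is larger at the overpass than at the underpass of each crossing. Then $(m\circ d,h)$ is a rail arc. Its isotopy class is independent of the choices, because the possible $m$ form a copy of $\C^*$ and the possible $h$ form a convex set. A Reidemeister move is realised by an isotopy away from the rails. During an isotopy of $S^2$ we can keep $h$ and let $m$ vary smoothly. So we have a map from $\KK$ to isotopy classes of rail arcs. The diagram of $(m\circ d,h)$ is isotopic to $d$, since the M\"obius group is connected.

For injectivity, let $a_t=(d_t,h_t)$ be an isotopy of rail arcs such that $a_0$ and $a_1$ project to diagrams. By compactness there is an $\varepsilon>0$ such that every $d_t$ embeds $E=[0,\varepsilon]\cup[1-\varepsilon,1]$. Isotopy extension \cite[Chapter 8]{Hi} gives an isotopy $g_t$ of $S^2$ with $g_t\circ d_t=d_0$ on $E$. Choose a smooth family of functions $w_t\colon S^2\to\R$ with $w_t\circ d_t=h_0-h_t$ on $E$. Composing $a_t$ with
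\[
(\zeta,h)\longmapsto\bigl(g_t(\zeta),\,h+w_t(\zeta)\bigr)
\]
changes diagrams only by isotopy, and makes $a_t$ stationary on $E$. The compact set $\bigcup_t d_t([\varepsilon,1-\varepsilon])$ misses the poles. Remove small discs about the poles that avoid this set and meet $d_0(E)$ in one radial arc each. Over the remaining annulus, Theorem \ref{thm:reid} shows that $a_0$ and $a_1$ define the same knotoid.

Cutting a single rail arc in the same way, the first part of Theorem \ref{thm:reid} gives surjectivity.

Finally, $R$ turns the sphere so as to exchange the poles, and hence exchanges tail and head. The map $J$ reflects the sphere in a great circle through the poles and reverses all heights.
\end{proof}

\subsection{Lifting arcs to knots}
The quotient of $X$ by $\tau_0$ is the double cover
\[
p\colon X\longrightarrow X,\qquad p(\zeta,h)=(\zeta^2,h),
\]
branched along the rails. It commutes with $R$ and $J$.

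On a centred knot $K$, the involution $\tau_0$ has exactly two fixed points, so it exchanges the two arcs between them. Thus $(K,\tau_0)$ is strongly invertible. Moreover $\tau_0$ negates the tangent vectors of $K$ at the fixed points, so $K$ meets $A$ at right angles.

\begin{lemma}\label{lem:lift}
The map $a\mapsto p^{-1}(a)$ is a bijection from rail arcs to centred knots. Both it and its inverse take isotopies to isotopies.
\end{lemma}

\begin{proof}
The two lifts of a rail arc form a circle, and the image of a centred knot is an arc. Since $p$ is a local diffeomorphism off the rails, only smoothness and non-tangency at the rails need checking. By symmetry we work near $\{\zeta=0\}$. We use the calculus fact that a smooth even function of $s$, depending smoothly on parameters, is a smooth function of $s^2$ and the parameters \cite{Wh}.

Near its point on this rail, a centred knot has a local coordinate $s=\operatorname{Re}(\lambda\zeta)$ for some $\lambda\in\C$. Since $\tau_0$ negates $s$, the function $\zeta(s)$ is odd and $h(s)$ is even. So the knot and its image have the forms
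\[
s\longmapsto\bigl(s\,u(s^2),\,v(s^2)\bigr)
\qquad\text{and}\qquad
r\longmapsto\bigl(r\,u(r)^2,\,v(r)\bigr),\quad r\ge0,
\]
with $u,v$ smooth and $u(0)\neq0$. The second curve is the end of a rail arc. Conversely, every such end has this form: its $\zeta$-coordinate is $r$ times a non-vanishing smooth function, and we take $u$ to be a square root of that function. Its preimage is then the first curve. In a family, $\lambda$ can be taken locally constant in time, and $u,v$ then vary smoothly.
\end{proof}

For a knotoid $k$ with rail arc $a$, put $K(k)=p^{-1}(a)$. The two lemmas combine to give the following.

\begin{prop}\label{prop:dict}
The map $k\mapsto K(k)$ is a bijection from $\KK$ to the set of isotopy classes of centred knots. Up to isotopy, $K(-k)=R(K(k))$ and $K(k_{\mathrm{rot}})=J(K(k))$.
\end{prop}

We set $\gamma_S(k)=(K(k),\tau_0)$. This is the map of \cite{BBHL}, since $p$ extends over the origin and $\infty$ to the double cover of $S^3$ branched along $A$.

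\section{Knotoids and strongly invertible knots}\label{sec:strong}

\subsection{Isotopy and conjugacy}
It remains to compare two equivalence relations on centred knots. One implication is the usual averaging argument.

\begin{lemma}\label{lem:average}
If $K_t$ is an isotopy of centred knots, then $(K_0,\tau_0)$ and $(K_1,\tau_0)$ are conjugate.
\end{lemma}

\begin{proof}
Extend the velocity of the isotopy to a time-dependent vector field $V_t$ on $S^3$. Then $\partial_t+V_t$ is tangent to the trace $\bigcup_t\{t\}\times K_t$. The trace is $\tau_0$-invariant, so this remains true when $V_t$ is replaced by $\frac12(V_t+\tau_{0*}V_t)$. The flow of the averaged field commutes with $\tau_0$ and carries $K_0$ to $K_1$.
\end{proof}

For a centred knot $K$, let $I(K)$ be the straight segment joining the two points of $K\cap A$, oriented by increasing $x_3$. The origin lies in its interior. The next statement is the heart of the proof.

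\begin{prop}\label{prop:rescale}
Let $K$ and $K'$ be centred knots, and let $f$ be an orientation-preserving diffeomorphism of $S^3$ commuting with $\tau_0$. Suppose that $f(K)=K'$, and that $f(I(K))=I(K')$ as oriented segments. Then $K$ and $K'$ are isotopic as centred knots.
\end{prop}

\begin{proof}
The cone $C=\{tx : x\in K,\ 0\le t\le1\}$ meets $A$ exactly in $I(K)$. The point $f^{-1}(\infty)$ lies on $A$ but not on $I(K)$. Hence $f$ takes values in $\R^3$ on a neighbourhood of $C$. Let $L=Df_0$ be its derivative at the origin, and for $x\in K$ put
\[
f_t(x)=\int_0^1 Df_{stx}(x)\,ds=
\begin{cases}
\dfrac{f(tx)-f(0)}{t}, & 0<t\le1,\\[2mm]
L(x), & t=0.
\end{cases}
\]
The integral shows that this is smooth in $(t,x)$. The right-hand side shows that each $f_t$ is an embedding of $K$ in $\R^3$. It commutes with $\tau_0$, because $\tau_0$ is linear and fixes $f(0)$. So $f_t(K)$ is $\tau_0$-invariant, and it meets $A$ exactly in the images of the two points of $K\cap A$. Since $f$ is strictly increasing along $I(K)$, one image lies on each rail. Thus $f_t(K)$ is an isotopy of centred knots from $L(K)$ to the translate $K'-f(0)$.

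Both $0$ and $f(0)$ are interior points of $I(K')$. So the translates $K'-tf(0)$, for $0\le t\le1$, are centred, and $K'-f(0)$ is isotopic to $K'$.

Finally, $L$ commutes with $\tau_0$, so $L=B\oplus c$ with $B\in GL_2(\R)$ and $c\in\R^*$. We have $c>0$ because $f$ is increasing along $I(K)$, and then $\det B>0$ because $f$ preserves orientation. The group $GL_2^+(\R)\times\R_{>0}$ is connected and takes centred knots to centred knots. Hence $L(K)$ is isotopic to $K$.
\end{proof}

\subsection{Proof of the main theorem}
For surjectivity we need the Smith conjecture for involutions, proved by Waldhausen \cite{Wa}. For the smooth statement see \cite{MB}, or \cite[Theorem E]{DL}.

\begin{thm}[Waldhausen]\label{thm:wald}
An orientation-preserving diffeomorphism of $S^3$ of order two that has a fixed point is conjugate to $\tau_0$ by a diffeomorphism.
\end{thm}

Since $\tau_0$ commutes with a reflection, the conjugating map can be chosen to preserve orientation.

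\begin{proof}[Proof of Theorem \ref{thm:main}]
The elements of $G$ preserve orientation and commute with $\tau_0$. So Proposition \ref{prop:dict} and Lemma \ref{lem:average} give a well-defined map
\[
\gamma_S\colon\KK/_{\approx}\longrightarrow\KSI.
\]

\emph{Injectivity.} Let $K=K(k)$ and $K'=K(k')$, and let $f$ be a conjugacy from $(K,\tau_0)$ to $(K',\tau_0)$. The points of $K\cap A$ cut $A$ into two arcs, one through the origin and one through $\infty$, and $f$ maps one of them onto $I(K')$. Replacing $(K,f)$ by $(J(K),f\circ J)$ if necessary, we may assume that this arc is $I(K)$. Replacing $(K,f)$ by $(R(K),f\circ R)$ if necessary, we may assume that $f$ also respects the orientations of the segments. By Proposition \ref{prop:rescale}, $K(k')$ is isotopic to $g(K(k))$ for some $g\in G$. By Proposition \ref{prop:dict}, $k'$ is one of $k$, $-k$, $k_{\mathrm{rot}}$ and $-k_{\mathrm{rot}}$.

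\emph{Surjectivity.} Let $(K,\tau)$ be strongly invertible. As $\tau$ reverses the circle $K$, it fixes exactly two of its points. By Theorem \ref{thm:wald} we may assume that $\tau=\tau_0$. Translations along the axis commute with $\tau_0$, and so does $J$. Translate $K$ so that it misses the origin, apply $J$ so that it misses $\infty$, and translate again so that the origin lies between the two points of $K\cap A$. The knot is now centred, so it lies in the image of $\gamma_S$ by Proposition \ref{prop:dict} and Lemma \ref{lem:average}.
\end{proof}

\begin{rmk}\label{rmk:wald}
Theorem \ref{thm:main} implies Theorem \ref{thm:wald}, so every proof must quote or reprove the latter. Indeed, let $\tau$ be as in Theorem \ref{thm:wald}. In normal coordinates for an invariant metric at a fixed point, $\tau$ is a half-turn. It is therefore a strong inversion of a small round circle meeting its axis twice. The surjectivity of $\gamma_S$ then forces $\tau$ to be conjugate to $\tau_0$.
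\end{rmk}

\begin{thebibliography}{99}

\bibitem{BBHL} A.~Barbensi, D.~Buck, H.~A.~Harrington and M.~Lackenby, \emph{Double branched covers of knotoids}, Comm. Anal. Geom. \textbf{30} (2022); arXiv:1811.09121.

\bibitem{BZ} G.~Burde and H.~Zieschang, \emph{Knots}, 2nd ed., de Gruyter, 2003.

\bibitem{DL} J.~Dinkelbach and B.~Leeb, \emph{Equivariant Ricci flow with surgery and applications to finite group actions on geometric $3$-manifolds}, Geom. Topol. \textbf{13} (2009), 1129--1173.

\bibitem{GK} N.~G\"ug\"umc\"u and L.~H.~Kauffman, \emph{New invariants of knotoids}, European J. Combin. \textbf{65} (2017), 186--229; arXiv:1602.03579.

\bibitem{Hi} M.~W.~Hirsch, \emph{Differential topology}, Graduate Texts in Mathematics 33, Springer, 1976.

\bibitem{KL} D.~Kodokostas and S.~Lambropoulou, \emph{Rail knotoids}, arXiv:1812.09493.

\bibitem{LW} A.~Lobb and L.~Watson, \emph{A refinement of Khovanov homology}, Geom. Topol. \textbf{25} (2021), 1861--1917; arXiv:1908.00082.

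\bibitem{Me} A.~Merz, \emph{The Alexander and Markov theorems for strongly involutive links}, arXiv:2406.13592.

\bibitem{Mi} J.~W.~Milnor, \emph{Topology from the differentiable viewpoint}, University Press of Virginia, 1965.

\bibitem{MB} J.~W.~Morgan and H.~Bass (eds.), \emph{The Smith conjecture}, Academic Press, 1984.

\bibitem{Ni1} I.~Nikonov, \emph{Crossing tribes of tangles in a thickened surface}, arXiv:2110.12446.

\bibitem{Ni2} I.~Nikonov, \emph{Homotopy index polynomials for knotoids}, arXiv:2607.04737.

\bibitem{Qu} H.~Queffelec, \emph{Reidemeister's theorem using transversality}, arXiv:2406.18203.

\bibitem{Re} K.~Reidemeister, \emph{Elementare Begr\"undung der Knotentheorie}, Abh. Math. Sem. Univ. Hamburg \textbf{5} (1927), 24--32.

\bibitem{Sa} M.~Sakuma, \emph{On strongly invertible knots}, Algebraic and topological theories (Kinosaki, 1984), Kinokuniya, 1986, 176--196.

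\bibitem{Tu} V.~Turaev, \emph{Knotoids}, Osaka J. Math. \textbf{49} (2012), 195--223; arXiv:1002.4133.

\bibitem{Wa} F.~Waldhausen, \emph{\"Uber Involutionen der $3$-Sph\"are}, Topology \textbf{8} (1969), 81--91.

\bibitem{Wh} H.~Whitney, \emph{Differentiable even functions}, Duke Math. J. \textbf{10} (1943), 159--160.

\end{thebibliography}

\end{document}
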